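\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\one{{\bf 1}}
\let\eps=\varepsilon

\begin{document}
\title{Sharp Decay Estimates and Classification of Global Solutions\\ for a Parabolic Equation with Exponential Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study $\partial_tu=\Delta u+|u|^{4/n}ue^{u^2}$ in $\R^n$, in every dimension and without smallness assumptions. For data of any sign whose modulus is below the threshold of global existence, the solution is bounded pointwise by an explicit multiple of a linear heat flow. All linear decay estimates and the Gaussian asymptotics follow. We then include the threshold. Every global minimal solution that starts from a nonnegative, bounded, square integrable function is eventually bounded, and it either behaves linearly or converges to the Haraux--Weissler self-similar solution.
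\end{abstract}

\section{Introduction}
The subject of this paper is the large time behavior in the Cauchy problem
\begin{equation}\label{P}
\partial_tu=\Delta u+f(u)\ \text{ in }(0,\infty)\times\R^n,\qquad u(0)=\varphi,\qquad f(u)=|u|^{4/n}u\,e^{u^2}.
\end{equation}
Here $n\ge1$ and $\varphi$ lies in the Orlicz space $\exp L^2$, with norm $\inf\{\lambda>0:\int(e^{\varphi^2/\lambda^2}-1)\le1\}$. Near zero, $f$ is the Sobolev subcritical power for which $L^2$ is scale invariant. At infinity it has critical Trudinger--Moser growth if $n=2$, and supercritical growth if $n\ge3$. Both regimes matter for large solutions.

\medskip\noindent{\it The polynomial case.}
Let $f(u)=u^m$ with $m>1+2/n$. For Sobolev subcritical $m$ and rapidly decaying nonnegative data, Kavian \cite{Kav} and Kawanago \cite{Ka} described the global solutions; see also Pol\'a\v cik and Quittner \cite{PQ}. Below the blow-up threshold they decay like the heat kernel, and at the threshold they approach the self-similar solution of \cite{HW}. For supercritical $m$, threshold solutions may blow up and continue as weak solutions. Their eventual regularity was proved in \cite{CDZ,S}, using the scale invariance of the equation.

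\medskip\noindent{\it The exponential case.}
For \eqref{P}, a contraction argument gives the following result of Ruf and Terraneo and of Ioku.

\begin{proposition}[\cite{I,RT}; see {\cite[Proposition 1.1]{FKRT}}]\label{small}
If $\|\varphi\|_{\exp L^2}$ is smaller than a constant depending on $n$, then \eqref{P} has a global mild solution in $L^\infty(0,\infty;\exp L^2)$, which is nonnegative if $\varphi$ is.
\end{proposition}

Furioli, Kawakami, Ruf and Terraneo \cite[Theorems 2.1--2.4]{FKRT} proved that, for small nonnegative $\varphi\in\exp L^2\cap L^p$ with $1\le p\le2$,
\begin{equation}\label{old}
\|u(t)\|_q\le Ct^{-\frac n2(\frac1p-\frac1q)},\qquad p\le q\le\infty .
\end{equation}
For $p<2$ their smallness condition involves $\|\varphi\|_p$, and for $p<2n/(n+4)$ this norm must itself be small. For $p=1$ they deduced convergence to a multiple of the heat kernel. Majdoub and Tayachi \cite{MT} obtained the rate with $p=2$ for small data of any sign and a range of finite $q$. Other nonlinearities and operators are treated in \cite{BMM,CFK,FK,FI}, again for small data. For large data, Quittner and Souplet \cite{QS2} showed, for general convex $f$, that bounded nonnegative data below the threshold give bounded solutions.

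\medskip
We prove \eqref{old}, and a stronger pointwise estimate, for all data below the exact threshold, with no condition on the sign or on $\|\varphi\|_p$. We also classify the nonnegative global solutions, threshold solutions included. The classification requires a regularity criterion without scale invariance and the exclusion of possibly singular steady states. For $n\ge5$ the latter uses the exact form of $f$: other nonlinearities that are subcritical at zero and supercritical at infinity do have ground states \cite{BFP}.

Section 2 contains the statements and Section 3 the background. Section 4 treats data below the threshold, Sections 5--7 prove the classification, and Section 8 deals with fractional diffusion.

We write $\alpha=4/n$, $F(u)=\int_0^uf$, and $\|\cdot\|_p$ for the norm of $L^p(\R^n)$. The heat kernel is $G(t,x)$, and $Pg(t)=\int_0^te^{(t-s)\Delta}g(s)\,ds$. The constant $C$ may change from line to line.

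\section{Main results}
Consider the iteration
\begin{equation}\label{it}
u_0=e^{t\Delta}\varphi,\qquad u_{j+1}=e^{t\Delta}\varphi+Pf(u_j).
\end{equation}
If $\varphi\ge0$, it increases to a function $u[\varphi]$ with values in $[0,\infty]$. This is the smallest nonnegative solution, and supersolution, of $u=e^{t\Delta}\varphi+Pf(u)$.

\begin{definition}
We call $u[\varphi]$ the minimal solution, and say that it is global if it is finite almost everywhere. For $\varphi\in\exp L^2$ of any sign we put
\[
\|\varphi\|_*=\inf\{\lambda>0:\ u[\,|\varphi|/\lambda\,]\text{ is global}\}.
\]
\end{definition}

This is the implicit separating norm recalled in \cite{T}. We check in Section 3 that, for $\varphi\ge0$, the solution $u[\varphi]$ is global exactly when $\|\varphi\|_*\le1$, and that $\|\varphi\|_*\le C\|\varphi\|_{\exp L^2}$.

\begin{theorem}\label{A}
Let $n\ge1$, $\varphi\in\exp L^2$ and $\|\varphi\|_*<1$. Put $K=(1-\|\varphi\|_*^{4/n})^{-n/4}$. Then \eqref{it} converges to a global solution $u$, classical for $t>0$, and
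\begin{equation}\label{pw}
|u(t)-e^{t\Delta}\varphi|\le(K-1)\,e^{t\Delta}|\varphi|,\qquad t>0 .
\end{equation}
In particular $\|u(t)\|_{\exp L^2}\le K\|\varphi\|_{\exp L^2}$, and
\begin{equation}\label{decay}
\|u(t)\|_q\le K(4\pi t)^{-\frac n2(\frac1p-\frac1q)}\|\varphi\|_p,\qquad t>0,\quad1\le p\le q\le\infty .
\end{equation}
If $\varphi\in L^p$ with $1<p<\infty$, then $t^{\frac n2(\frac1p-\frac1q)}\|u(t)\|_q\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{B}
If in addition $\varphi\in L^1$, then $m_*=\int\varphi+\int_0^\infty\!\!\int f(u)$ converges absolutely, and
\[
\lim_{t\to\infty}t^{\frac n2(1-\frac1q)}\|u(t)-m_*G(t)\|_q=0,\qquad1\le q\le\infty .
\]
\end{theorem}

Let $W$ be the Haraux--Weissler profile, the unique positive solution with Gaussian decay of
\begin{equation}\label{HW}
\Delta W+\tfrac12y\cdot\nabla W+\tfrac n4W+W^{1+4/n}=0\quad\text{in }\R^n .
\end{equation}
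At the threshold we assume that the unbounded part of the data is, by itself, below the threshold:
\begin{equation}\label{H}
\|(\varphi-M)_+\|_*<1\quad\text{for some }M\ge0 .
\end{equation}
This holds for all bounded data and for all data in Theorem \ref{A}. It also holds on the closure of $C_0^\infty$ in $\exp L^2$, which is the usual space for local well-posedness \cite{IRT}.

\begin{theorem}\label{C}
Let $n\ge1$ and $1\le p\le2$. Let $0\le\varphi\in\exp L^2\cap L^p$ satisfy \eqref{H}, and suppose that $u=u[\varphi]$ is global. Then $u$ is bounded and classical for large $t$, and exactly one of the following holds.
\begin{itemize}
\item[\rm(I)] For some $T$ we have $u(T)\in L^p\cap L^\infty$ and $\|u(T)\|_*<1$. Thus Theorem \ref{A}, and Theorem \ref{B} if $p=1$, apply from time $T$.
\item[\rm(II)] $\displaystyle\lim_{t\to\infty}t^{\frac n2(\frac12-\frac1q)}\big\|u(t)-t^{-n/4}W(\cdot/\sqrt t)\big\|_q=0$ for all $q\in[p,\infty]$.
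\end{itemize}
If $u\in L^\infty_{\rm loc}((0,\infty);L^\infty)$, then {\rm(I)} holds when $\|\varphi\|_*<1$, and {\rm(II)} holds when $\|\varphi\|_*=1$. In every dimension, {\rm(II)} occurs for some bounded, compactly supported $\varphi$.
\end{theorem}

\begin{remark}
(i) Thus \eqref{old} with $p=2$ holds at large times for all these solutions, and $\|u(t)\|_2$ tends either to $0$ or to $\|W\|_2$. In case (II), \eqref{old} fails for every $p<2$. So the condition $\|\varphi\|_*<1$ in Theorems \ref{A} and \ref{B} is optimal.

(ii) Theorem \ref{C} allows $u$ to be unbounded at some positive times, and we do not decide whether this happens. We do not treat non-minimal solutions, threshold data violating \eqref{H}, or sign-changing data with $\|\varphi\|_*\ge1$.
\end{remark}

\section{Preliminaries}
For $u\ge0$ we have
\begin{equation}\label{F}
uf(u)\ge(2+\alpha)F(u),\qquad f(u)\ge2uF(u),\qquad\text{and hence}\quad F(u)\le f(u).
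\end{equation}
By \eqref{it}, the map $\varphi\mapsto u[\varphi]$ is monotone, convex, and continuous along increasing sequences. By minimality it has the semigroup property. For bounded data it gives the classical solution, as long as the latter exists.

Let $u=u[\varphi]$ be global. If $u(T,x)<\infty$, then $a(t)=e^{(T-t)\Delta}u(t)(x)$ satisfies $a'\ge a^{1+\alpha}$ by Jensen's inequality. With Fatou's lemma this gives Weissler's bound \cite{We}
\begin{equation}\label{We}
e^{\tau\Delta}u(t)\le(\alpha\tau)^{-1/\alpha},\qquad\tau>0,\ t\ge0 .
\end{equation}
Hence increasing limits of global solutions are global. It follows that $\|\cdot\|_*$ is a norm, and that $u[\varphi]$ is global if and only if $\|\varphi\|_*\le1$. Proposition \ref{small} gives
\begin{equation}\label{emb}
\|\varphi\|_*\le C\|\varphi\|_{\exp L^2}\le C(\|\varphi\|_2+\|\varphi\|_\infty).
\end{equation}

We use four known results.
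\begin{itemize}
\item[(K1)] The equation $\partial_tv=\Delta v+v^{1+\alpha}$ has no positive bounded solution on $\R\times\R^n$ \cite{BV,Q}.
\item[(K2)] If $n\le4$, that is, if $(n-2)(1+\alpha)\le n$, then every nonnegative solution of $-\Delta w\ge w^{1+\alpha}$ in $\R^n$ vanishes \cite[Theorem 8.4]{QS}. By mollification and Jensen's inequality, this includes distributional solutions.
\item[(K3)] Equation \eqref{HW} has exactly one positive radial solution that is $O(e^{-|y|^2/5})$ \cite{HW,Y,DH}.
\item[(K4)] Brock's continuous Steiner symmetrization $g\mapsto g^s$, $s\ge0$, rearranges the superlevel sets of $g\ge0$ on each line parallel to the $x_1$-axis, preserving their measure. It moves $(c-\ell,c+\ell)$ to $(e^{-s}c-\ell,e^{-s}c+\ell)$, and it moves a finite union of intervals in this way until two of them touch. If $g$ is Lipschitz and supported in $\overline B_R$, then so is $g^s$, and \cite{B1,B2}
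\[
\|\nabla g^s\|_2\le\|\nabla g\|_2,\qquad\|g^s-g\|_2\le sR\|\nabla g\|_2 .
\]
\end{itemize}
The word ``radial'' may be dropped in (K3); compare \cite{NS}. Indeed, in a half-space $\{x\cdot e>a\}$ with $a>0$, the function $t^{-n/4}W(x/\sqrt t)$ is bounded and tends to zero uniformly as $t\to0$. By the maximum principle it lies below its mirror image there, and we let $a\to0$.

The next lemma follows the rescaling method of \cite{PQS}.

\begin{lemma}\label{U}
There are $\delta_0,C_0>0$, depending only on $n$, such that every classical solution of $\partial_tu=\Delta u+f(u)$ in $(-R^2,R^2)\times B_R$ with $0\le u\le\delta_0$ satisfies $u(0,0)\le C_0R^{-n/2}$.
\end{lemma}
\begin{proof}
Otherwise there are solutions $0\le u_j\le1/j$ with $R_ju_j(0,0)^{2/n}\to\infty$. Let $(t_j,x_j)$ maximize $(R_j/2-|x|-|t|^{1/2})u_j^{2/n}$, and put $M_j=u_j(t_j,x_j)$. The functions $M_j^{-1}u_j(t_j+M_j^{-\alpha}t,x_j+M_j^{-\alpha/2}x)$ equal $1$ at the origin and are at most $2^{n/2}$ on sets exhausting $\R^{1+n}$. Since $M_j\to0$, a subsequence converges to a solution excluded by (K1).
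\end{proof}

\section{Initial data below the threshold}
We build a supersolution as a concave function of a solution and of the linear flow. Concave transformations of this kind were used in \cite{BCMR} and, for elliptic equations, by Brezis and Cabr\'e \cite{BC}.

\begin{lemma}\label{dom}
Let $\Phi\ge0$, let $u[\Phi]$ be global, and let $0<\lambda<1$. Then $u[\lambda\Phi]\le(1-\lambda^\alpha)^{-1/\alpha}e^{t\Delta}(\lambda\Phi)$.
\end{lemma}
\begin{proof}
Assume $\Phi\not\equiv0$ and put $U=u[\Phi]$. The function
\[
H(a,b)=\big(a^{-\alpha}+(\lambda^{-\alpha}-1)b^{-\alpha}\big)^{-1/\alpha},\qquad a,b>0,
\]
is increasing and concave, being a multiple of a power mean with negative exponent. Also $H(a,a)=\lambda a$, $H\le a$ and $\partial_aH=(H/a)^{1+\alpha}$.

Since $f(U)$ is lower semicontinuous, it is the increasing limit of nonnegative functions $g_k\in C_0^\infty((0,\infty)\times\R^n)$. Put $L_k=e^{t\Delta}\min(\Phi,k)$, $U_k=L_k+Pg_k$ and $z_k=H(U_k,L_k)$. Concavity gives $(\partial_t-\Delta)z_k\ge(z_k/U_k)^{1+\alpha}g_k$. Moreover $z_k$ is bounded and equals $\lambda L_k$ for small $t$. By the maximum principle,
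\[
z_k\ge\lambda L_k+P\big[(z_k/U_k)^{1+\alpha}g_k\big].
\]
As $k\to\infty$, $U_k$ increases to $U$, and $z_k$ increases to some $z\le\min\{U,(\lambda^{-\alpha}-1)^{-1/\alpha}e^{t\Delta}\Phi\}$. Since $f(u)/u^{1+\alpha}$ is nondecreasing, $(z/U)^{1+\alpha}f(U)\ge f(z)$ almost everywhere. Fatou's lemma gives $z\ge e^{t\Delta}(\lambda\Phi)+Pf(z)$, so $u[\lambda\Phi]\le z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Lemma \ref{dom} to $\Phi=|\varphi|/\lambda$ and let $\lambda\downarrow\|\varphi\|_*$. Then $v=u[|\varphi|]$ satisfies
\begin{equation}\label{Pf}
Pf(v)=v-e^{t\Delta}|\varphi|\le(K-1)e^{t\Delta}|\varphi| .
\end{equation}
Let $v_j$ be the iterates for $|\varphi|$. Since $f'$ is even and increasing on $[0,\infty)$, induction gives $|u_j|\le v_j$ and $|u_{j+1}-u_j|\le v_{j+1}-v_j$. So $u_j$ converges to a function $u$ with $|u|\le v$. By dominated convergence $u=e^{t\Delta}\varphi+Pf(u)$, and \eqref{pw} follows from \eqref{Pf}. The solution is bounded away from $t=0$, hence classical. The remaining assertions hold for $e^{t\Delta}|\varphi|$ with $K=1$, the last one by density of $L^1\cap L^p$ in $L^p$. They therefore hold for $u$.
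\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Integrating \eqref{Pf} in $x$ gives $\int_0^\infty\|f(u)\|_1\,dt\le(K-1)\|\varphi\|_1$. For $t>T$,
\[
\|u(t)-e^{(t-T)\Delta}u(T)\|_1+\Big|m_*-\int u(T)\Big|\le2\int_T^\infty\|f(u)\|_1\,ds ,
\]
and $e^{(t-T)\Delta}u(T)-G(t)\int u(T)\to0$ in $L^1$ as $t\to\infty$. This proves the case $q=1$. By \eqref{decay}, $\|f(u(s))\|_\infty\le Cs^{-n/2-2}$ for $s\ge1$. Duhamel's formula from time $t/2$ then gives
\[
t^{n/2}\|u(t)-m_*G(t)\|_\infty\le C\|u(t/2)-m_*G(t/2)\|_1+C/t\to0 .
\]
The other $q$ follow by interpolation.
\end{proof}

\section{Boundedness criteria}
In dimensions one and two an elliptic estimate suffices. For $n=2$ it is in the spirit of Shafrir's $\sup+\inf$ inequality \cite{Sh}: a concentrating bubble would force the function to become negative.

\begin{lemma}\label{low}
Let $n\le2$, and let $0\le v\in C^2\cap H^2(\R^n)$ satisfy $\|\Delta v+f(v)\|_2+\|\nabla v\|_2^2+\int vf(v)\le\Lambda$. Then $\|v\|_\infty\le C(\Lambda)$.
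\end{lemma}
\begin{proof}
If $n=1$, use $\|v\|_\infty^4\le4\|v\|_6^3\|v'\|_2$ and $v^6\le vf(v)$.

Let $n=2$. We may assume that $\gamma=\max v=v(0)$ is large. Constants depend only on $\Lambda$. Write $-\Delta v=g+h$ with $g=f(v)\one_{\{v>2\}}$, so that $\|g\|_1+\|h\|_2\le C$. Put
\[
m(r)=\int_{B_r}g,\qquad\tilde m(r)=\int g\,\min\Big(1,\frac r{|x|}\Big)dx=\int_1^\infty m(\sigma r)\frac{d\sigma}{\sigma^2}.
\]
Then $\tilde m-r\tilde m'=m$. The mean $\bar v(r)$ of $v$ on $\partial B_r$ satisfies
\begin{equation}\label{mean}
\gamma-\bar v(r)=\frac1{2\pi}\int_0^rm(\rho)\frac{d\rho}\rho+O(r).
\end{equation}
Since $\bar v\ge0$ and $m\le C$, we get $\int_0^rm\,d\rho/\rho\le2\pi\gamma+Cr^{3/4}$ for all $r>0$. Therefore
\begin{equation}\label{upper}
\int_0^R\tilde m(r)\frac{dr}r\le2\pi\gamma+CR^{3/4}.
\end{equation}
Let $\mu=(\gamma f(\gamma))^{-1/2}=\gamma^{-2}e^{-\gamma^2/2}$. By \eqref{mean}, $\gamma-\bar v(r)\le1/\gamma$ for $r\le\mu$. So $v\ge\gamma-2/\gamma$ on half of $B_\mu$, and $\tilde m(\mu)\ge m(\mu)\ge1/(C\gamma)$.

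For $r\le1$ let $X(x)=x\min(1,r^2/|x|^2)$. Then $\operatorname{div}X=2\cdot\one_{B_r}$, and the elementary identities for inversion in a circle give
\[
|X(x)-X(y)|\le|x-y|\min(1,r/|x|)\min(1,r/|y|).
\]
Write $\nabla v(x)=-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}g(y)\,dy+Z(x)$. The field $Z$ is curl free, has divergence $-h$, and has $L^1$ norm at most $C$ on each unit disc. By interior estimates the same bound holds in $L^4$, so $\|X\cdot Z\|_4\le Cr$. Also $\|g\|_{4/3}\le C\mu^{-1/2}$. Symmetrizing the double integral, we obtain
\[
2\int_{B_r}(F(v)-F(2))_+=-\int g\,X\cdot\nabla v\le\frac{\tilde m(r)^2}{4\pi}+Cr\mu^{-1/2}.
\]
Let $A=2\gamma+3/\gamma=\max_{[2,\gamma]}f'/f$. Then $g\le A(F(v)-F(2))_++f(2)$. Hence $\eta=A\tilde m/(8\pi)$ satisfies
\[
\eta-r\eta'\le\eta^2+C\gamma^2r\mu^{-1/2},\qquad\eta(\mu)\ge1/C .
\]
On $[\mu,\gamma^2\mu]$ the function $\zeta=1/\eta-1$ thus satisfies $r\zeta'\le-\zeta+\gamma^{-2}$. As $\eta$ is nondecreasing, it follows that $\eta(r)\ge1-C\mu/r-C\gamma^{-2}$ for all $r\ge\mu$. Take $R=\gamma^{-4/3}$ in \eqref{upper}. Since $\log(R/\mu)=\frac12\gamma^2+\frac23\log\gamma$,
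\[
\tfrac12\gamma^2+\tfrac23\log\gamma-C\le\int_\mu^R\eta\,\frac{dr}r\le\tfrac12\gamma^2+C .
\]
This bounds $\gamma$.
\end{proof}

For $n\ge3$ we need an $\eps$-regularity criterion. As in \cite{CDZ,S} we use the weighted energy of Giga and Kohn \cite{GK}. Since there is no scaling, we let its exponent depend on the height of the solution.

Fix $(t_0,x_0)$ and $r>0$. Put $Q_\rho=(t_0-\rho^2,t_0]\times B_\rho(x_0)$, $\Pi=(t_0-4r^2,t_0]\times\R^n$ and $\omega(y)=r^{-n}e^{-|y-x_0|/r}$. In the next lemma the time integral in $P$ starts at $t_0-4r^2$.

\begin{lemma}\label{reg}
There are $\eps\in(0,1)$ and $k_*\ge2$, depending only on $n$, with the following property. Let $k\ge\max(k_*,r)$, and let $v\ge0$ be a bounded classical solution of $\partial_tv=\Delta v+f(v)$ in $\Pi$. If
\[
{\rm(a)}\ \iint_\Pi\Big(|\nabla v|^2+vf(v)+\frac{v^2}{k^2r^2}\Big)\omega\le\eps,\qquad{\rm(b)}\ P\big[f(v)\one_{\{v\le k\}}\big]\le\eps\ \text{ in }Q_r,
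\]
then $v\le k$ in $Q_{r/2}$.
\end{lemma}
\begin{proof}
For $0<\tau\le4r^2$ and $|x-x_0|\le r$ we have
\begin{equation}\label{ker}
G(\tau,x-y)\le Cr^n(\tau+|x-y|^2)^{-n/2}\omega(y).
\end{equation}
By (a) and \eqref{ker}, there is $t_1\in(t_0-4r^2,t_0-3r^2)$ such that
\begin{equation}\label{start}
e^{(T-t_1)\Delta}\big[r^2|\nabla v(t_1)|^2+k^{-2}v(t_1)^2\big](x)\le C\eps,\qquad(T,x)\in Q_r .
\end{equation}
For $j\ge0$ put
\[
k_j=2^jk,\quad\sigma_j=r^2e^{-5k_j^2},\quad r_j=\tfrac r2\big(1+\tfrac1{j+1}\big),\quad P_j=P\big[f(v)\one_{\{v\le k_j\}}\big].
\]
Write $v^\sigma(t)=e^{\sigma\Delta}v(t-\sigma)$, and note that $v^\sigma\le v$.

\smallskip\noindent{\it Step 1. If $z=(T,x)\in Q_r$ and $P_j(z)\le2\eps$, then $v^{\sigma_j}(z)\le k_j/2$.}
Let $\beta=k_j^{-2}$, $\tau=(T-t_1)e^{-s}$, $U(s,y)=v(T-\tau,x+\sqrt\tau y)$ and $V=e^{-\beta s}U$. In this step, integrals in $y$ and the $L^2$ norm $\|\cdot\|$ refer to the measure $G(1,y)\,dy$. The energy
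\[
\mathcal E(s)=\int\Big(\tfrac12|\nabla V|^2+\tfrac\beta2V^2-e^{-2\beta s}\tau F(U)\Big)
\]
tends to $0$ as $s\to\infty$, because $v$ and $\nabla v$ are bounded for $t\ge t_1$. Since $V_s=\Delta V-\frac12y\cdot\nabla V-\beta V+e^{-\beta s}\tau f(U)$,
\[
\mathcal E'=-\|V_s\|^2+e^{-2\beta s}\tau\int\big((1+2\beta)F(U)-\beta Uf(U)\big).
\]
By \eqref{F} the last integrand is at most $f(U)\one_{\{U\le k_j\}}$. With \eqref{start} this gives
\[
\int_0^\infty\|V_s\|^2ds\le\mathcal E(0)+P_j(z)\le C\eps .
\]
The value $\tau=\sigma_j$ corresponds to some $s\in(0,6k_j^2)$. For this $s$,
\[
v^{\sigma_j}(z)\le e^{\beta s}\|V(s)\|\le e^6\big(\|V(0)\|+C\sqrt{\eps s}\big)\le C\sqrt\eps\,k_j .
\]
This proves the claim if $\eps$ is small.

\smallskip\noindent{\it Step 2. If $v^{\sigma_j}\le k_j/2$ in $Q_{r_j}$, then $P_{j+1}-P_j\le C(j+1)^{2n}/k_j$ in $Q_{r_{j+1}}$.}
Let $z=(T,x)\in Q_{r_{j+1}}$ and $\sigma=\sigma_j$. The function $a(t)=e^{(T-t)\Delta}v(t)(x)$ is nonnegative and nondecreasing. Also $e^{(T-t)\Delta}v^\sigma(t)(x)=a(t-\sigma)$ and $a(T-\sigma)=v^\sigma(z)\le k_j/2$. On $D=Q_{r_j}\cap\{v>k_j\}$ we have $1\le2(v-v^\sigma)/k_j$. We use this for $t<T-\sigma$, and the resulting integral telescopes:
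\[
P[\one_D](z)\le\sigma+\frac2{k_j}\int_{\{t_0-r^2<t<T-\sigma\}}\big(a(t)-a(t-\sigma)\big)dt\le\sigma+\frac{2\sigma}{k_j}\,a(T-\sigma)\le2\sigma .
\]
So $Q_{r_j}$ contributes at most $2\sigma_jf(2k_j)\le C/k_j$ to $(P_{j+1}-P_j)(z)$; here we used $r\le k$. For $(t,y)\notin Q_{r_j}$ with $t<T$, \eqref{ker} gives $G(T-t,x-y)\le C(j+1)^{2n}\omega(y)$. Since $f(v)\le vf(v)/k_j$ where $v>k_j$, the remaining contribution is at most $C(j+1)^{2n}/k_j$, by (a).

\smallskip\noindent{\it Step 3.} Choose $k_*$ so that $\sum_jC(j+1)^{2n}/(2^jk_*)\le\eps$. By (b) and induction, $P_j\le2\eps$ in $Q_{r_j}$ for all $j$. Thus $Pf(v)\le2\eps$ in $Q_{r/2}$. Duhamel's formula from $t_1$ and \eqref{start} give $v\le C\sqrt\eps\,k+2\eps\le k$ there.
\end{proof}

\section{Stationary limits}
We first exclude radial steady states, regular or singular, in the dimensions not covered by (K2).

\begin{lemma}\label{ode}
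Let $n\ge5$. There is no positive radial $w\in C^2(\R^n\setminus\{0\})$ such that $-\Delta w=f(w)$ in $\mathcal D'(\R^n)$ and $\int(|\nabla w|^2+wf(w))<\infty$.
\end{lemma}
\begin{proof}
Suppose that $w$ exists. Then $-r^{n-1}w'=\int_0^rf(w)\rho^{n-1}d\rho$ is positive and increasing, and $w$ decreases to $0$. Hence the classical variables
\[
X=-rw'/w,\qquad Y=-rf(w)/w'
\]
satisfy $0<X\le n-2$ and $0<Y\le n$. In particular $r^2f(w)/w\le n^2$, so $w^2=O(\log(1/r))$ as $r\to0$. A dot denotes differentiation in $t=-\log w$, for which $dt=X\,dr/r$. Put
\[
Z=(1+\alpha+2w^2)X,\qquad\delta=Z+Y-n,\qquad\theta(w)=\frac{1+\alpha-2w^2}{(1+\alpha+2w^2)^2}<1 .
\]
The equation gives $rY'=-Y\delta$ and $rZ'=(2+\delta)Z-(1-\theta)Z^2$, and
\begin{align}
\dot X&=X+Y-n+2=2+\delta-(\alpha+2w^2)X,\label{X}\\
r\delta'&=-(1-\theta)Z^2+2(1+\delta)Z-(n+\delta)\delta\le\frac{(1+\delta)^2}{1-\theta}-(n+\delta)\delta .\label{del}
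\end{align}

\noindent{\it Step 1. The Pohozaev identity.}
Let $S=\frac4{n(n-2)}$, $m=r^nwf(w)$, and
\[
\mathcal Q=r^nw'^2+\tfrac{n-2}nm+(n-2)r^{n-1}ww'=r^{n-2}w^2X\big(X+\tfrac{n-2}nY-n+2\big).
\]
Then $\dot{\mathcal Q}=\frac{2(n-2)}n(S-w^2)m$. Both $m$ and $|\mathcal Q|$ are at most $Cr^{n-2}w^2$. This tends to $0$ as $r\to0$ and, by Hardy's inequality, along a sequence $r\to\infty$. Since $\mathcal Q$ first decreases and then increases, we conclude that
\begin{equation}\label{poh}
\mathcal Q\le0,\qquad\int w^2m\,dt=S\int m\,dt .
\end{equation}
All integrals $\int w^km\,dt$ with $k\ge0$ are finite.

\smallskip\noindent{\it Step 2. A bound for $\delta$.}
Put $c=1/(n-2)$ and
\[
(w_1^2,\delta_1,b,d)=\Big(\frac15,\frac34,\frac{12}{25},\frac35\Big)\ \text{ if }n=5,\qquad(w_1^2,\delta_1,b,d)=\Big(S,\frac{n-2}n,\frac45\sqrt{\frac{n-2}n},\frac2n\Big)\ \text{ if }n\ge6 .
\]
We claim that $\delta<\delta_1$ where $w\ge w_1$. If $w$ is bounded, then $\delta\to0$ as $r\to0$. Otherwise $\theta\le0$ near $r=0$, so $r\delta'\le1-(n-2)\delta$ there. Then $r^{n-2}(\delta-c)$ is nonincreasing near $0$ and vanishes at $0$, so $\delta\le c<\delta_1$ for small $r$.

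Next, $\theta(w)\le\theta(w_1)$ for $w\ge w_1$, and
\[
(1+\delta_1)^2<(1-\theta(w_1))(n+\delta_1)\delta_1 .
\]
For $n=5$ this reads $49\cdot121<86\cdot69$. For $n\ge6$ we have $1-\theta(w_1)=\frac4{n+2}+\frac{16(n-2)}{n(n+2)^2}$, and it reduces to $n(n+2)<4(n-2)^2$. By \eqref{del}, $\delta$ cannot reach $\delta_1$ while $w\ge w_1$, which proves the claim.

Let $\kappa=2+\delta_1$. From \eqref{X}, the claim, and $\mathcal Q\le0$, we get
\begin{equation}\label{X2}
\dot X\le\kappa-(\alpha+2w^2)X\quad(w\ge w_1),\qquad\dot X\le2-2cX\quad(w\le w_1).
\end{equation}

\noindent{\it Step 3. A bound for $X$.}
Let $\xi(w)=c+bw+dw^2$. We check that
\begin{equation}\label{xi}
w\xi'\ge\xi(\kappa\xi-\alpha-2w^2)\quad(w\ge w_1),\qquad w\xi'\ge2\xi(\xi-c)\quad(w\le w_1).
\end{equation}
The second inequality says that $2\xi\le(b+2dw)/(b+dw)$. The left side is convex, the right side is concave, and $2c<1$, so it suffices to take $w=w_1$. There the two sides are separated by $1.35$ if $n=5$, by $1.16$ if $n=6$, and by $1$ if $n\ge7$.

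For $n=5$, expansion shows that the first inequality follows from
\[
0.21w^2-0.624w+0.613\ge0.016/w+0.039/w^2 .
\]
These two sides are separated by $0.3$ on $[w_1,0.6]$, and by $0.14$ on $[0.6,\infty)$.

For $n\ge6$ we have $\kappa c\le\alpha$. Let $\mu=2-\kappa d=2(n-1)(n-2)/n^2$. Then
\[
w(\kappa b-\mu w)\le\frac{\kappa^2b^2}{4\mu}=0.08\,\frac{(3n-2)^2}{n(n-1)}\le0.72 .
\]
So it suffices that $c(\kappa b-\mu w)+0.72(b+dw)\le b+2dw$, and it is enough to check this at $w=w_1$. Since $b/w_1=0.4(n-2)$, it reads $0.4\,(3n-2-0.28n(n-2))\le2.56+2(n-1)/n$. These sides are separated by $4$.

By \eqref{X2} and \eqref{xi}, $D=X-1/\xi$ satisfies $\dot D\le-\min(\alpha,2c)D$ wherever $D>0$. If $D$ were positive somewhere, it would grow exponentially backwards in $t$. For unbounded $w$ this contradicts $X\le n-2$. For bounded $w$ it contradicts $X\to0$ as $r\to0$. Hence $1/X\ge\xi(w)$.

\smallskip\noindent{\it Step 4. Moments.}
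Put $\ell_0=2+\alpha-nc$, $\ell_1=nb$ and $\ell_2=nd-2\ge0$. Then
\[
\dot m=(n/X-2-\alpha-2w^2)\,m\ge(\ell_2w^2+\ell_1w-\ell_0)\,m .
\]
Let $M_k=\int w^km\,dt\big/\int m\,dt$, so that $M_2=S$ by \eqref{poh}. Integrating the derivatives of $m$ and of $wm$ gives
\[
\ell_2S+\ell_1M_1\le\ell_0,\qquad\ell_2M_3+\ell_1S\le(\ell_0+1)M_1 .
\]
With $M_3\ge S^2/M_1$, these imply $\ell_0\ell_1^2S\le(\ell_0+1)(\ell_0-\ell_2S)^2$.

For $n=5$ we have $(\ell_0,\ell_1,\ell_2,S)=(\frac{17}{15},\frac{12}5,1,\frac4{15})$. The left side then exceeds $1.74$, while the right side is below $1.61$. For $n\ge6$ we have $\ell_2=0$, $\ell_1^2S=2.56$ and $\ell_0=1+\frac{2(n-4)}{n(n-2)}\le\frac{41}{35}$, so that $\ell_0(\ell_0+1)<2.55$. Both cases are contradictory.
\end{proof}

\begin{proposition}\label{van}
Let $n\ge1$. Let $v_j\ge0$ be bounded classical solutions of $\partial_tv=\Delta v+f(v)$ in $(-j,j)\times\R^n$, with $v_j(t)\in H^2$ for almost all $t$. No uniform bound is assumed. Suppose that, for some $\Lambda$ and every bounded interval $J$,
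\[
\int_J\|\partial_tv_j\|_2^2\,dt\to0,\qquad\limsup_{j\to\infty}\int_J\!\int\big(|\nabla v_j|^2+v_jf(v_j)\big)\le\Lambda|J| .
\]
Then $v_j(0,0)\to0$.
\end{proposition}
\begin{proof}
We may pass to subsequences. The sequence is bounded in $H^1_{\rm loc}(\R^{1+n})$, and $f(v_j)$ is locally uniformly integrable. So $v_j$ converges in $L^2_{\rm loc}$ and almost everywhere to a function $w=w(x)\ge0$ with
\[
-\Delta w=f(w)\ \text{ in }\mathcal D'(\R^n),\qquad\int\big(|\nabla w|^2+wf(w)\big)\le\Lambda .
\]
Since $v_j^2\le1+v_jf(v_j)$, we also have $\int_J\!\int v_j^2\omega\to|J|\int w^2\omega$ for each weight $\omega$ of Lemma \ref{reg}.

We claim that $w=0$. For $n\le4$ this is (K2). In Steps 1 and 2 we suppose that $n\ge5$ and $w\ne0$, so that $w>0$ by superharmonicity.

\smallskip\noindent{\it Step 1. The singular set.}
Let $\Sigma$ be the closed set of points near which $w$ is unbounded. Outside $\Sigma$, the function $w$ is real analytic. Let $\nu$ be a weak limit of the measures $\big(\int_{-1}^0(|\nabla v_j|^2+v_jf(v_j))\,dt\big)dx$. It is finite, and $|\nabla w|^2dx\le\nu$. Condition (b) of Lemma \ref{reg} holds whenever $4r^2f(k)\le\eps$.

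Take first $k=k_*$, $t_0=0$, and a fixed $r=r_0\le1/2$ with this property. If $|x_0|$ is large, then $\int\omega\,d\nu+\int w^2\omega<\eps$, so (a) holds for large $j$. Thus there is $R_0$ such that $w\le k_*$ outside $B_{R_0}$ and, by interior estimates,
\begin{equation}\label{conv}
v_j(t)\to w\ \text{ in }C^1_{\rm loc}(\{|x|>R_0\}),\ \text{ uniformly for }-r_0^2/8\le t\le0 .
\end{equation}
In particular $\Sigma$ is compact. Near infinity $w$ is uniformly continuous, so it tends to $0$. Lemma \ref{U} then gives $f(w)\le Cw/|x|^2$ for large $|x|$.

Next let $x_0$ be a point with $\sup_\rho\rho^{3/2-n}\nu(B_\rho(x_0))<\infty$. By the Vitali covering lemma, this excludes only an $\mathcal H^{n-3/2}$-null set. Then $r^2\int\omega\,d\nu\le Cr^{1/2}$. Poincar\'e's inequality on dyadic balls bounds the means of $w^2$ on all balls $B_\rho(x_0)$, so $\int w^2\omega\le C$. Choose $k$ large and then $r$ small. The interval $(-1,0)$ contains at least $1/(8r^2)$ disjoint intervals of length $4r^2$, and on one of them (a) holds for infinitely many $j$. So $x_0\notin\Sigma$. We conclude that $\mathcal H^{n-1}(\Sigma)=0$.

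\smallskip\noindent{\it Step 2. Symmetry.}
We apply Brock's local symmetry argument \cite{B2} to the smooth functions $v_j$, since $w$ may be singular. Let $0\le g\in C^2$ be supported in $\overline B_{2R}$, and put $h=\Delta g+f(g)$. Since $\int F(g^s)=\int F(g)$, (K4) gives $\int f(g)(g-g^s)=O(s^2)$. Therefore
\begin{equation}\label{diss}
\|\nabla g\|_2^2-\|\nabla g^s\|_2^2\le2\int\nabla g\cdot\nabla(g-g^s)\le4sR\|h\|_2\|\nabla g\|_2+O(s^2).
\end{equation}
Write $x=(x_1,x')$. Symmetrization also does not increase the Dirichlet integral over a set of the form $\{x'\in A,\ k_1<g<k_2\}$. To see this, apply (K4) to $\zeta(x')\psi$, where $\zeta>0$ is smooth and $\psi=\min((g-k_1)_+,k_2-k_1)$. In the identity $\int|\nabla(\zeta\psi)|^2=\int\zeta^2|\nabla\psi|^2-\int\psi^2\zeta\Delta\zeta$, the last term is invariant. Then let $\zeta^2$ approximate $\one_A$.

Choose a line parallel to the $x_1$-axis with $|x'|>R_0$, and a regular value attained by $w$ on it. For $(x',k)$ in a small closed box $\mathcal B$ around this choice, the set $\{x_1:w>k\}$ is a finite union of intervals $(c_i-\ell_i,c_i+\ell_i)$ with disjoint closures. Their endpoints are transversal crossings and depend smoothly on $(x',k)$. For $|\vartheta|\le1$ put
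\[
\Psi(\vartheta)=\sum_i\int_{\mathcal B}\Big(\frac{1+|\vartheta\nabla'c_i-\nabla'\ell_i|^2}{\vartheta\partial_kc_i-\partial_k\ell_i}+\frac{1+|\vartheta\nabla'c_i+\nabla'\ell_i|^2}{-\vartheta\partial_kc_i-\partial_k\ell_i}\Big)dx'dk .
\]
The denominators are positive, and $\Psi$ is even. The function $(1+|\xi|^2)/\eta$ has positive definite Hessian for $\eta>0$. Hence $\Psi'(1)>0$ unless all $c_i$ are constant on $\mathcal B$.

Choose $t_j\in(-r_0^2/8,0)$ with $v_j(t_j)\in H^2$, $\|\partial_tv_j(t_j)\|_2\to0$ and $\|\nabla v_j(t_j)\|_2\le C$. Let $g_j=\chi(x/R)v_j(t_j)$, where $0\le\chi\le1$ is smooth, equal to $1$ on $B_1$ and supported in $B_2$. By Hardy's inequality, $\|\nabla g_j\|_2\le C$ independently of $R$. By \eqref{conv} and the decay of $f(w)$, the functions $h_j=\Delta g_j+f(g_j)$ satisfy
\[
\limsup_{j\to\infty}R\|h_j\|_2\le C\big\||\nabla w|+w/|x|\big\|_{L^2(|x|>R)}\longrightarrow0\qquad(R\to\infty).
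\]
For $R$ large and then $j$ large, \eqref{conv} shows that the superlevel sets of $g_j$ over $\mathcal B$ have the same structure as those of $w$, with endpoints converging in $C^1(\mathcal B)$. Let $\Psi_j$ be the corresponding function. By a change of variables, for small $s$ the Dirichlet integral of $g_j^s$ over $\{(x',g_j^s)\in\mathcal B\}$ is $\Psi_j(e^{-s})$. The rest of the Dirichlet integral does not increase. So \eqref{diss} gives $\Psi_j'(1)\le CR\|h_j\|_2$. Letting $j\to\infty$ and then $R\to\infty$, we find $\Psi'(1)\le0$.

Thus $c_1$ is constant, and $w(x_1,x')=w(2c_1-x_1,x')$ on a nonempty open set. The union of $\Sigma$ and its mirror image is closed and $\mathcal H^{n-1}$-null, so its complement is connected. By analyticity, the identity holds almost everywhere.

The direction $x_1$ was arbitrary, and all these hyperplanes of symmetry contain the barycenter of a fixed nonempty superlevel set of $w$. So $w$ is radial about that point. Being rotation invariant and $\mathcal H^{n-1}$-null, $\Sigma$ contains no other point. This contradicts Lemma \ref{ode}. Hence $w=0$ in every dimension.

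\smallskip\noindent{\it Step 3. Conclusion.}
By interior estimates it now suffices to bound $v_j$, uniformly in $j$, in a backward cylinder at the origin.

Let $n\le2$. Take $\tau>0$ smaller than the lifespan of the solution of $y'=f(y)$, $y(0)=C(\Lambda+1)$, where $C(\cdot)$ is the bound in Lemma \ref{low}. For large $j$ that lemma applies, with constant $\Lambda+1$, at some time in $(-\tau,-\tau/2)$. Comparison with $y$ gives the bound.

Let $n\ge3$ and $(t_0,x_0)=(0,0)$. Choose $r$ so large that $4\Lambda r^{2-n}<\eps$, and let $k=\max(k_*,r)$. Since $w=0$, condition (a) holds for large $j$. So does (b), because $f(v_j)\one_{\{v_j\le k\}}$ is uniformly bounded and tends to $0$ in $L^1_{\rm loc}$. Lemma \ref{reg} gives the bound.
\end{proof}

\section{Asymptotic behavior}
\begin{proof}[Proof of Theorem \ref{C}]
{\it Step 1. Reduction to bounded data.}
Write $\varphi=\varphi_1+\varphi_2$ with $\varphi_1=(\varphi-M)_+$. Choose $\vartheta<1<\lambda_1$ with $\lambda_1\|\varphi_1\|_*<\vartheta$. By convexity,
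\[
u[\lambda_1\varphi]\le\vartheta\,u[\lambda_1\varphi_1/\vartheta]+(1-\vartheta)\,u[\lambda_1\varphi_2/(1-\vartheta)] .
\]
By Theorem \ref{A} and the local theory for bounded data, the right side lies in $L^p\cap L^\infty$ for small $t>0$. Hence $u(t_0)\in L^p\cap L^\infty\cap H^1$ for small $t_0>0$, and convexity in $\lambda$ gives
\begin{equation}\label{cont}
u[\lambda\varphi](t_0)\to u(t_0)\ \text{ in }L^2\cap L^\infty\quad\text{as }\lambda\downarrow1 .
\end{equation}
The alternatives (I) and (II) are unaffected by a shift of time. In Steps 2--4 we may therefore assume that $\varphi\in L^p\cap L^\infty\cap H^1$.

\smallskip\noindent{\it Step 2. Energy bounds.}
For $\lambda<1$ let $u_\lambda=u[\lambda\varphi]$, so that $u_\lambda\uparrow u$ as $\lambda\uparrow1$. By Theorem \ref{A}, $u_\lambda$ is bounded and $\int F(u_\lambda(t))\to0$. The nonincreasing energy $E=\frac12\|\nabla u_\lambda\|_2^2-\int F(u_\lambda)$ thus stays in $[0,\frac12\|\nabla\varphi\|_2^2]$. With $C$ independent of $\lambda$, we obtain
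\begin{equation}\label{en}
\int_0^\infty\|\partial_tu_\lambda\|_2^2\,dt\le C,\qquad\|u_\lambda(t)\|_2\le C\sqrt{1+t}.
\end{equation}
The identity $\int u_\lambda\partial_tu_\lambda=\int(u_\lambda f(u_\lambda)-2F(u_\lambda))-2E$ and \eqref{F} give
\begin{equation}\label{en2}
\int\big(|\nabla u_\lambda|^2+u_\lambda f(u_\lambda)\big)\le C\big(1+\sqrt{1+t}\,\|\partial_tu_\lambda\|_2\big).
\end{equation}
Letting $\lambda\uparrow1$, we see that \eqref{en} holds for $u$, and that $uf(u)\in L^1((0,T)\times\R^n)$ for all $T$. Since $f(u_\lambda)\le3u_\lambda+uf(u)$, we get $u(t)\le e^{3t}(e^{t\Delta}\varphi+P[uf(u)](t))$. So $u(t)\in(L^p+L^1)\cap L^2\subset L^p$ for all $t$.

\smallskip\noindent{\it Step 3. Decay to zero.}
Suppose that $\|u(t)\|_\infty>\delta>0$ for all large $t$. Fix $j$, and take finitely many large multiples $T_i$ of $2j$ with $\sum_i(1+T_i+j)^{-1}>Cj$, where $C$ is as in \eqref{en}. Choose $\lambda<1$ such that $\|u_\lambda(T_i)\|_\infty>\delta$ for all of them. By \eqref{en}, for some $i$,
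\[
\int_{T_i-j}^{T_i+j}(1+t)\|\partial_tu_\lambda\|_2^2\,dt\le1/j .
\]
Let $v_j(t,x)=u_\lambda(T_i+t,x_j+x)$, with $x_j$ chosen so that $v_j(0,0)>\delta$. By \eqref{en2}, this sequence contradicts Proposition \ref{van}. Hence $\liminf_{t\to\infty}\|u(t)\|_\infty=0$.

Suppose that the upper limit is positive. Then there are $\delta\in(0,\delta_0]$ and times $s_j<t_j$, with $s_j\to\infty$ and $\|u(s_j)\|_\infty\to0$, such that $u\le\delta$ on $[s_j,t_j]$ and $\|u(t_j)\|_\infty=\delta$. By comparison with the ordinary differential equation, $t_j-s_j\to\infty$. Suitable translates $u(t_j+t,x_j+x)$ converge, for $t\le0$, to a nonzero solution bounded by $\delta$. By \eqref{en} it is stationary. This contradicts Lemma \ref{U} as $R\to\infty$.

So $\|u(t)\|_\infty\to0$. By Lemma \ref{U}, after another shift of time, $u$ is classical and $u\le B(1+t)^{-n/4}$ for some $B$ and all $t\ge0$.

\smallskip\noindent{\it Step 4. The two alternatives.}
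Let $y=x/\sqrt{1+t}$ and $s=\log(1+t)$. Let $\chi$ be the cutoff used in Section 6, and put
\[
v_1=u\big[2(1-\chi(2x/R))\varphi\big],\qquad v_2=2B(1+t)^{-n/4}e^{(R^2-|y|^2)/5}.
\]
For large $R$ the initial datum of $v_1$ is small in $\exp L^2$, so $v_1\le Ce^{t\Delta}\varphi$ by Theorem \ref{A}. For large $R$ we also have
\[
(\partial_t-\Delta)v_2\ge\frac{R^2}{25(1+t)}\,v_2\ge f(v_2)\quad\text{in }\{|y|\ge R\}.
\]
By convexity, $(v_1+v_2)/2$ is a supersolution in this region. It dominates $u$ on the parabolic boundary, and hence throughout the region. Thus $z(s,y)=(1+t)^{n/4}u(t,x)$ satisfies, for all $y$,
\begin{equation}\label{gauss}
0\le z\le Ce^{-|y|^2/5}+C(1+t)^{n/4}(e^{t\Delta}\varphi)(\sqrt{1+t}\,y).
\end{equation}
The last term tends to $0$ in $L^p\cap L^\infty$, because $\varphi\in L^p\cap L^2$. Moreover,
\[
z_s=\Delta z+\tfrac12y\cdot\nabla z+\tfrac n4z+z^{1+\alpha}\exp(e^{-ns/2}z^2).
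\]
By \eqref{gauss} and interior estimates, the orbit of $z$ is precompact in $L^p\cap L^\infty$. Its $\omega$-limit set $\Omega$ is a union of entire orbits of the equation without the exponential factor, all bounded by $Ce^{-|y|^2/5}$. Their derivatives up to second order are $O(e^{-|y|^2/6})$. So the energy used in \cite{Kav,Ka},
\[
\mathcal J(z)=\int\Big(\tfrac12|\nabla z|^2-\tfrac n8z^2-\frac{z^{2+\alpha}}{2+\alpha}\Big)e^{|y|^2/4}dy,
\]
is continuous on $\Omega$ and strictly decreasing along nonconstant orbits. By (K3), the only possible equilibria in $\Omega$ are $0$ and $W$.

If $0\in\Omega$, then $\|u(T)\|_2+\|u(T)\|_\infty$ is arbitrarily small for suitable $T$, and (I) follows from \eqref{emb}. If $0\notin\Omega$, then every orbit in $\Omega$ tends to $W$ as $s\to\pm\infty$, and is therefore constant. Thus $\Omega=\{W\}$, which is (II). The cases exclude each other, since (I) implies $\|u(t)\|_2\to0$.

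\smallskip\noindent{\it Step 5. Classical solutions.}
We return to the original $\varphi$. If $\|\varphi\|_*<1$, then Theorem \ref{A} excludes (II). Conversely, let $u\in L^\infty_{\rm loc}((0,\infty);L^\infty)$ satisfy (I). By \eqref{cont}, continuous dependence in $L^2\cap L^\infty$ on $[t_0,T]$, and \eqref{emb}, we have $\|u[\lambda\varphi](T)\|_*<1$ for some $\lambda>1$. So $u[\lambda\varphi]$ is global, and $\|\varphi\|_*<1$.

Finally we show that (II) occurs. Fix $\tau$ with $C_0\tau^{-n/4}\le\delta_0/2$. Then fix $a>0$ such that the solution of $y'=f(y)$, $y(0)=a$, stays below $\delta_0/2$ on $[0,\tau]$. By \eqref{We}, $\|a\one_{B_R}\|_*>1$ for large $R$. So some $\varphi=a'\one_{B_R}$ with $0<a'<a$ has $\|\varphi\|_*=1$.

The function $\lambda\mapsto\sup u[\lambda\varphi]$ vanishes at $0$ and is finite, nondecreasing and convex on $[0,1)$. It is therefore continuous there. If it is at most $\delta_0$, then it is at most $\delta_0/2$, by Lemma \ref{U} for $t\ge\tau$ and by comparison for $t\le\tau$. Hence $u[\varphi]\le\delta_0/2$, and this bounded threshold solution satisfies (II).
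\end{proof}

\section{Generalization}
The pointwise estimate extends to the equations of \cite[Section 8]{FKRT}. Let $0<\theta\le2$, $r>1$, $\mathcal L=(-\Delta)^{\theta/2}$ and $f(u)=|u|^{r\theta/n}ue^{|u|^r}$. Define $\|\cdot\|_*$ as before, for the equation $\partial_tu+\mathcal Lu=f(u)$.

\begin{theorem}
Let $\varphi\in\exp L^r$ and $\|\varphi\|_*<1$, and put $K=(1-\|\varphi\|_*^{r\theta/n})^{-n/(r\theta)}$. Then the iteration converges to a global solution with $|u(t)-e^{-t\mathcal L}\varphi|\le(K-1)e^{-t\mathcal L}|\varphi|$. In particular,
\[
\|u(t)\|_q\le C(n,\theta)\,K\,t^{-\frac n\theta(\frac1p-\frac1q)}\|\varphi\|_p,\qquad1\le p\le q\le\infty .
\]
\end{theorem}
\begin{proof}
Take $\alpha=r\theta/n$ in Section 4. For $\theta<2$, the concavity of $H$ and the singular integral formula for $\mathcal L$ give $\mathcal LH(U_k,L_k)\ge\partial_aH\,\mathcal LU_k+\partial_bH\,\mathcal LL_k$. With this inequality, the proofs of Lemma \ref{dom} and of \eqref{pw} are unchanged.
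\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BFP} R. Bam\'on, I. Flores, M. del Pino, Ground states of semilinear elliptic equations: a geometric approach, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000).
\bibitem{BMM} D. G. Bhimani, M. Majdoub, R. Manna, Spectral confinement and sharp decay for semilinear fractional Hermite heat equations, arXiv:2610.08074.
\bibitem{BV} M.-F. Bidaut-V\'eron, Initial blow-up for the solutions of a semilinear parabolic equation with source term, in: \'Equations aux d\'eriv\'ees partielles et applications, Gauthier-Villars, 1998.
\bibitem{BC} H. Brezis, X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. (8) 1-B (1998).
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations 1 (1996).
\bibitem{B1} F. Brock, Continuous Steiner-symmetrization, Math. Nachr. 172 (1995).
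\bibitem{B2} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).
\bibitem{CFK} D. K. Chaurasia, A. Z. Fino, V. Kumar, Heat equations driven by mixed local-nonlocal operators with exponential nonlinearity, arXiv:2605.03657.
\bibitem{CDZ} K.-S. Chou, S.-Z. Du, G.-F. Zheng, On partial regularity of the borderline solution of semilinear parabolic problems, Calc. Var. Partial Differential Equations 30 (2007).
\bibitem{DH} C. Dohmen, M. Hirose, Structure of positive radial solutions to the Haraux--Weissler equation, Nonlinear Anal. 33 (1998).
\bibitem{FK} A. Z. Fino, M. Kirane, The Cauchy problem for heat equation with fractional Laplacian and exponential nonlinearity, Commun. Pure Appl. Anal. 19 (2020).
\bibitem{FI} Y. Fujishima, N. Ioku, Global in time solvability for a semilinear heat equation without the self-similar structure, Partial Differ. Equ. Appl. 3 (2022).
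\bibitem{FKRT} G. Furioli, T. Kawakami, B. Ruf, E. Terraneo, Asymptotic behavior and decay estimates of the solutions for a nonlinear parabolic equation with exponential nonlinearity, J. Differential Equations 262 (2017).
\bibitem{GK} Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985).
\bibitem{HW} A. Haraux, F. B. Weissler, Non-uniqueness for a semilinear initial value problem, Indiana Univ. Math. J. 31 (1982).
\bibitem{I} N. Ioku, The Cauchy problem for heat equations with exponential nonlinearity, J. Differential Equations 251 (2011).
\bibitem{IRT} N. Ioku, B. Ruf, E. Terraneo, Existence, non-existence, and uniqueness for a heat equation with exponential nonlinearity in $\R^2$, Math. Phys. Anal. Geom. 18 (2015).
\bibitem{Kav} O. Kavian, Remarks on the large time behaviour of a nonlinear diffusion equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987).
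\bibitem{Ka} T. Kawanago, Asymptotic behavior of solutions of a semilinear heat equation with subcritical nonlinearity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).
\bibitem{MT} M. Majdoub, S. Tayachi, Global existence and decay estimates for the heat equation with exponential nonlinearity, Funkcial. Ekvac. 64 (2021); arXiv:1912.06490.
\bibitem{NS} Y. Naito, T. Suzuki, Radial symmetry of self-similar solutions for semilinear heat equations, J. Differential Equations 163 (2000).
\bibitem{PQ} P. Pol\'a\v cik, P. Quittner, Asymptotic behavior of threshold and sub-threshold solutions of a semilinear heat equation, Asymptot. Anal. 57 (2008).
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems II, Indiana Univ. Math. J. 56 (2007).
\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, Duke Math. J. 170 (2021).
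\bibitem{QS} P. Quittner, Ph. Souplet, Superlinear Parabolic Problems, 2nd ed., Birkh\"auser, 2019.
\bibitem{QS2} P. Quittner, Ph. Souplet, Threshold, subthreshold and global unbounded solutions of superlinear heat equations, arXiv:2504.11813.
\bibitem{RT} B. Ruf, E. Terraneo, The Cauchy problem for a semilinear heat equation with singular initial data, in: Evolution Equations, Semigroups and Functional Analysis, Birkh\"auser, 2002.
\bibitem{Sh} I. Shafrir, A $\sup+\inf$ inequality for the equation $-\Delta u=Ve^u$, C. R. Acad. Sci. Paris 315 (1992).
\bibitem{S} Ph. Souplet, Morrey spaces and classification of global solutions for a supercritical semilinear heat equation in $\R^n$, J. Funct. Anal. 272 (2017).
\bibitem{T} J. Takahashi, Existence of a separating norm for the semilinear heat equation, arXiv:2610.05286.
\bibitem{We} F. B. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, Israel J. Math. 38 (1981).
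\bibitem{Y} E. Yanagida, Uniqueness of rapidly decaying solutions to the Haraux--Weissler equation, J. Differential Equations 127 (1996).
\end{thebibliography}
\end{document}
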